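\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand\PP{{\mathcal P}}
\newcommand\QQ{{\mathcal Q}}
\newcommand\UU{{\mathcal U}}
\newcommand\LL{{\mathcal L}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\im{\operatorname{Im}}

\begin{document}

\title[Exceptional polynomials in several variables]{Classification of regular exceptional orthogonal polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the exceptional extensions of the classical orthogonal polynomials of a reflection group for which the denominator of the weight has no zeros in the closed domain. Each of them splits into classical systems, systems in one variable, and members of a short list: a one-parameter family of Laguerre type in two variables and three isolated examples, two in two variables and one in three.
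\end{abstract}

\maketitle

\section{Introduction}
A system of exceptional orthogonal polynomials is an orthogonal basis of a weighted $L^2$ space which consists of polynomial eigenfunctions of a second order differential operator, but in which some degrees do not occur \cite{GKM}. In one variable these systems are well understood. They come from the Hermite, Laguerre or Jacobi polynomials by Darboux transformations, and their weight is a classical weight divided by the square of a polynomial $\Omega$ (see \cite{GGM1}).

A central problem is to decide when such a system is regular, that is, when $\Omega$ has no zeros in the closed interval of orthogonality. In the Hermite case the answer is given by the theorem of Krein and Adler (see \cite{GGrM}). In the Laguerre case Dur\'an \cite{D} found a sufficient admissibility condition, and Dur\'an and P\'erez \cite{DP} proved that it is necessary. A criterion for the Jacobi case is announced in \cite{GGM2}.

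In this paper we solve both the classification and the regularity problem in several variables, where the classical families are the polynomials associated to reflection groups \cite{BF, DX, HO}. The closest earlier work concerns the locus configurations of Chalykh, Feigin and Veselov \cite{CFV} and their generalization by Berest and Chalykh \cite{BC}. Hermite polynomials for such configurations were studied in \cite{FHV}; they are orthogonal on a complex contour, and not with respect to a positive measure. Two-variable systems built from exceptional Jacobi polynomials in polar coordinates appear in \cite{PTV}; their denominator vanishes at the origin.

We consider a group $W$ generated by reflections of a space $M$, and a $W$-invariant real function $k$ on its reflecting hyperplanes. There are three classical settings.
\begin{enumerate}
\item[(H)] $M=\RR^d$, $W$ is finite, and $w=e^{-|x|^2}\prod_Z|s_Z(x)|^{2k_Z}$. Here $Z$ runs over the reflecting hyperplanes and $s_Z$ is the signed distance to $Z$. For $d=1$ these are the Hermite weight and, in the variable $x^2$, the Laguerre weight.
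\item[(J)] $M=\RR^d$, $W$ is an affine Weyl group with compact alcove, and $w=\prod|\sin \ell(x)|^{2k}$, with one factor for each family $\ell(x)\in\pi\ZZ$ of reflecting hyperplanes conjugate under the translations of $W$. For $d=1$ this is the Jacobi weight.
\item[(S)] $M$ is the unit sphere of $\RR^{d+1}$, $d\ge2$, $W$ is finite and nontrivial, and $w=\prod_Z|s_Z(x)|^{2k_Z}$. This includes the classical weights on the ball and on the simplex.
\end{enumerate}
We always assume that $w$ is locally integrable. We put $\varepsilon=1$ in case (H) and $\varepsilon=0$ otherwise. Write $\PP$ for the algebra of real $W$-invariant polynomials on $M$ (trigonometric polynomials in case (J)). It is a polynomial ring in $d$ generators, and $\PP_N$ denotes the polynomials of degree at most $N$ in them.

\begin{definition}\label{def}
Let $0\ne\Omega\in\PP$, and let $u$ be a real potential. We call $p\in\PP$ an eigenpolynomial of $H=-\Delta+u$ if $\sqrt w\,p/\Omega$ is an eigenfunction of $H$. We say that $H$ is \emph{exceptional}, with denominator $\Omega$, if the eigenpolynomials have no common factor and their span meets $\PP_N$ in a subspace of codimension $O(N^{d-1})$. It is \emph{regular} if, in addition, $\Omega$ has no zeros in $M$.
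\end{definition}

For $d=1$ the condition on the codimension is the usual one: only finitely many degrees are missing. The eigenpolynomials are the eigenfunctions in $\PP$ of
\begin{equation}\label{opD}
D=-\omega^{-1/2}H\omega^{1/2}=\Delta+\nabla\log\omega\cdot\nabla+h_0,\qquad \omega=\frac{w}{\Omega^2}.
\end{equation}
No determinantal form is assumed for $\Omega$. In cases (H) and (J), the \emph{classical} potential, which corresponds to $\Omega=1$, is $\varepsilon|x|^2+\sum_Z\kappa_Z/s_Z^2$ up to an additive constant. The number $\kappa_Z=k_Z(k_Z-1)\ge-1/4$ is called the \emph{coupling} of $Z$.

Sums of classical and one-variable potentials in orthogonal sets of variables give obvious examples. We now describe some examples which do not split in this way. Let $\Lambda$ be the set of vertices of a rectangle (not a square), of a regular hexagon or of a cube, inscribed in the unit sphere of $\RR^2$ or $\RR^3$. For $a,b\in\Lambda$ with $b\ne\pm a$, the hyperplane $(a-b,x)=0$ is a hyperplane of symmetry of $\Lambda$. Give it the coupling
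\begin{equation}\label{kap}
\kappa=\frac{\gamma}{(1-\gamma)^2},\qquad \gamma=(a,b),
\end{equation}
which depends only on the hyperplane. Let $W$ be generated by the reflections in these hyperplanes $Z$, and set
\begin{equation}\label{uL}
u=|x|^2+\sum_Z\frac{\kappa_Z}{s_Z^2}+\sum_{a\in\Lambda}\frac{2}{((a,x)-c)^2}.
\end{equation}
The hexagon has also a periodic version, in which $Z$ runs over the lines $(a-b,x)\in\pi\ZZ$ and
\begin{equation}\label{uP}
u=\sum_Z\frac{\kappa_Z}{s_Z^2}+\sum_{a\in\Lambda}\frac{2}{\sin^2((a,x)-c)}.
\end{equation}
The remaining data are in the following table. The products are over $a\in\Lambda/\pm1$, and the values of $k$ are all the solutions $k>-1/2$ of $k(k-1)=\kappa$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c|c|c}
 & W & c & \Omega & k\\ \hline
\text{rectangle} & A_1\times A_1 & c^2=-\frac12 & \prod((a,x)^2+\frac12) & \alpha+\frac12;\ \beta+\frac12\\
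\text{hexagon} & G_2 & c^2=-\frac32 & \prod((a,x)^2+\frac32) & 2;\ \frac13\text{ or }\frac23\\
\text{cube} & B_3 & c^2=-\frac12 & \prod((a,x)^2+\frac12) & \frac32;\ \frac14\text{ or }\frac34\\
\text{periodic hexagon} & \widetilde G_2 & \cos2c=-2 & \prod(2+\cos 2(a,x)) & 2;\ \frac13\text{ or }\frac23
\end{array}
\]
For the rectangle $\Lambda=\{(\pm A,\pm B)\}$ we have $|\alpha|=B^2/(2A^2)$ and $|\beta|=A^2/(2B^2)$. In the variables $X=x_1^2$, $Y=x_2^2$ its weight is
\begin{equation}\label{lag2}
\frac{X^\alpha Y^\beta e^{-X-Y}}{\big((A^2X-B^2Y)^2+A^2X+B^2Y+\frac14\big)^2},\qquad X,Y>0,
\end{equation}
where $A^2=1/(1+2|\alpha|)$, $B^2=1/(1+2|\beta|)$, and the admissible parameters are
\[
\alpha,\beta>-1,\qquad |\alpha\beta|=\tfrac14,\qquad|\alpha|\ne\tfrac12 .
\]

Our main result says that this list is complete.

\begin{theorem}\label{main}
\begin{enumerate}
\item[a)] Each row of the table defines a regular exceptional operator. Its eigenpolynomials contain an orthogonal basis of $L^2(\omega)$ on a fundamental domain of $W$.
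\item[b)] Let $H=-\Delta+u$ be a regular exceptional operator in case \textup{(H)} or \textup{(J)}. Then $\RR^d$ is an orthogonal sum of subspaces, and $u$ is, up to a constant, a sum of potentials on these subspaces. Each summand is classical, or a regular exceptional potential in one variable, or one of the potentials in the table, up to an isometry \textup{(}and a change of scale in case \textup{(J))}.
\item[c)] In case \textup{(S)}, every regular exceptional operator has the classical potential $\Delta\sqrt w/\sqrt w$, up to a constant.
\end{enumerate}
\end{theorem}

In particular, a nonclassical regular exceptional operator in four or more variables always splits. To our knowledge the four examples are new. It is worth noticing that, suitably scaled, the vectors $(a,\pm1)$, $a\in\Lambda$, are the isotropic odd roots of the three exceptional Lie superalgebras $D(2,1;\lambda)$, $G(3)$ and $F(4)$. Thus \eqref{uL} is an affine relative of the deformed Calogero--Moser potentials of Sergeev and Veselov \cite{SV}.

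The theorem will be deduced from the following regularity criterion; the proofs of both are in Section~\ref{proofs}. For a complex hyperplane $Z$ with equation $(a,x)=c$, $(a,a)=1$, we write $s_Z=(a,x)-c$.

\begin{lemma}\label{crit}
In cases \textup{(H)} and \textup{(J)}, a real $W$-invariant potential $u$ defines a regular exceptional operator for some denominator if and only if the following two conditions hold.
\begin{enumerate}
\item[(i)] Up to a constant, $u=\varepsilon|x|^2+\sum_Z\kappa_Z/s_Z^2$. Here $Z$ runs over the reflecting hyperplanes, with $\kappa_Z=k_Z(k_Z-1)$, and over finitely many $W$-orbits of complex hyperplanes $(a,x)=c$, with $a\in\RR^d$, $c\notin\RR$ and $\kappa_Z=m_Z(m_Z+1)$ for an integer $m_Z\ge1$. We call the latter \emph{exceptional hyperplanes}.
\item[(ii)] Along each exceptional hyperplane $Z$, the Laurent expansion of $u$ in the normal variable $s=s_Z$ has no terms in $s,s^3,\dots,s^{2m_Z-1}$.
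\end{enumerate}
One can then take for $\Omega$ the polynomial which vanishes to order $m_Z$ on each exceptional hyperplane and nowhere else. With this choice, the eigenpolynomials contain an orthogonal basis of $L^2(\omega)$ on a fundamental domain.
\end{lemma}

An appendix shows how to write down the polynomials for the weight \eqref{lag2}.

\section{Preliminaries}
In this section we study the poles of an exceptional operator $H$. In one variable, the conditions we obtain are those of Duistermaat and Gr\"unbaum \cite{DG}. In several variables they were found by Berest and Veselov \cite{BV} and in \cite{CFV}, from the existence of an intertwining operator or from trivial monodromy. Our hypothesis is different, so we include proofs.

Let $\UU$ be the complex span of the functions $\sqrt w\,p/\Omega$, where $p$ is an eigenpolynomial; clearly $H\UU\subset\UU$. Let $Z$ be an irreducible component of the complex hypersurface $\Omega=0$ which is not a reflecting hyperplane. We work near a generic point of $Z$, with a local equation $s=0$. There $\sqrt w$ is holomorphic and nonzero, and the generators of $\PP$ are local coordinates. The orders along $Z$ of the elements of $\UU$ are bounded below. Write $E_j$ for the space of functions $\varphi$ on $Z$ such that $\UU$ contains an element $s^j\varphi+O(s^{j+1})$.

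\begin{lemma}\label{lead}
There are only finitely many $j\ge0$ for which $E_j$ is annihilated by a nonzero holomorphic differential operator on $Z$.
\end{lemma}

\begin{proof}
Let $F\in\PP\otimes\CC$ be the irreducible equation of the image of $Z$ in the coordinates given by the generators of $\PP$. For a suitable $i$, the functions $\sqrt w\,F^iq/\Omega$ with $\deg(F^iq)\le N$ are $O(s^j)$, and their coefficient of $s^j$ is a fixed unit times $q|_Z$. These coefficients form a space of dimension $(C+o(1))N^{d-1}$, where $C>0$ does not depend on $j$.

An element of this space which is annihilated by a given nonzero operator is determined by its Cauchy data on a noncharacteristic hyperplane section of $F=0$. Hence such elements form a subspace of dimension $O(N^{d-2})$ (zero if $d=1$). Choose a complement of this subspace and lift it to $\PP_N\otimes\CC$. The lifts for different $j$ form a direct sum which meets the span of the eigenpolynomials trivially, as one sees from the term of lowest order in $s$. So each $j$ as in the statement contributes $(C+o(1))N^{d-1}$ to the codimension in Definition~\ref{def}.
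\end{proof}

\begin{lemma}\label{local}
If $u$ has a pole along $Z$, then $Z$ is nonisotropic and totally geodesic. Moreover, if $s$ is the normal distance to $Z$, then $u=m(m+1)s^{-2}+O(1)$ for an integer $m\ge1$. In cases \textup{(H)} and \textup{(J)}, $u$ has no terms in $s,s^3,\dots,s^{2m-1}$.
\end{lemma}

\begin{proof}
We have $u=\lambda+\Delta\psi/\psi$ for an eigenfunction $\psi$. So the pole is at most double, and it is simple if $Z$ is isotropic, that is, if $(\nabla s,\nabla s)=0$ on $Z$. In the isotropic case $\nabla s$ is tangent to $Z$ and $H(s^j\varphi)=s^{j-1}T_j\varphi+O(s^j)$, where $T_j$ is an operator on $Z$ with first order part $-2j\nabla s\cdot\nabla$, and $T_0$ is multiplication by $(su)|_Z\ne0$. For large $n$, the nonzero operator $T_{j-n}\cdots T_{j-1}T_j$ annihilates $E_j$. This contradicts Lemma~\ref{lead}.

We can therefore use geodesic normal coordinates $(s,y)$. After conjugating by a unit to remove the term in $\partial_s$, we get
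\[
H=-\partial_s^2+\sum_{r\ge-2}s^rA_r .
\]
Here the $A_r$ are differential operators in $y$, and $A_{-2}$, $A_{-1}$ are the polar coefficients of $u$. The symbol of order two of $A_1$ is a nonzero multiple of the second fundamental form of $Z$. For large $n$, the function $\prod_{l=0}^n\big(A_{-2}-(j-2l)(j-2l-1)\big)$ annihilates $E_j$. Lemma~\ref{lead} then gives $A_{-2}=m(m+1)$ for an integer $m\ge0$. Thus the leading part $H_0=-\partial_s^2+m(m+1)s^{-2}$ acts by
\[
H_0s^i=b(i)s^{i-2},\qquad b(i)=(m+i)(m+1-i).
\]

We claim that $A_r=0$ for all odd $r\le2m-1$. If not, let $r\ge-1$ be the least odd index with $A_r\ne0$. Take $\psi=s^j\varphi+\dots\in\UU$ with $j\ge m$ and $j\equiv m \pmod 2$. For large $n$, consider the coefficient of $s^{j+r-2(n-1)}$ in $H^n\psi$. Since $b(m+1)=0$, the terms of $H$ of even index cannot bring the powers $s^{j+1},s^{j+3},\dots$ below $s^{m+1}$. Hence the only contributions come from applying to $s^j\varphi$ the term $s^rA_r$ once and $H_0$ the remaining $n-1$ times.

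Suppose that $s^rA_r$ is applied to the power $s^e$. The contribution is $A_r\varphi$ times a product of numbers $b(i)$. This product is nonzero exactly when $-m\le e\le m-1-r$, which is a nonempty range. For every such $e$ the negative factors are the same: the $b(i)$ with $m+2\le i\le j$ and $i\equiv m$, and those with $j+r-2(n-2)\le i\le-m-1$ and $i\equiv m+1$. So the coefficient is a nonzero constant times $A_r\varphi$. It vanishes for large $n$, and then $A_rE_j=0$, contrary to Lemma~\ref{lead}.

In particular $A_{-1}=0$, so $m\ge1$ because $u$ has a pole. Then $A_1=0$, and $Z$ is totally geodesic. In the flat cases $Z$ is a hyperplane, no conjugation is needed, and $A_r$ is the coefficient of $s^r$ in $u$ for odd $r$.
\end{proof}

\section{Proofs of Theorem \ref{main} and Lemma \ref{crit}}\label{proofs}
We begin with three lemmas about a real $W$-invariant potential $u$ which satisfies (i) and (ii) of Lemma~\ref{crit}. A reflecting hyperplane with nonzero coupling will be called a \emph{mirror}. The system of mirrors and exceptional hyperplanes, with their couplings, is invariant under complex conjugation and under the reflection in any mirror. We call two hyperplanes or vectors \emph{oblique} if they are neither parallel nor orthogonal.

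Let $Z$ be the exceptional hyperplane $(a,x)=c$. By (ii), the normal derivative of $u-\kappa_Z/s_Z^2$ vanishes on $Z$. Its pole along a flat $F\subset Z$ of codimension two gives
\begin{equation}\label{vert}
\sum_{Z'\supset F,\ Z'\ne Z}\kappa_{Z'}f(\delta_{Z'})=0,\qquad f(\delta)=\frac{\cos\delta}{\sin^3\delta},
\end{equation}
where $\delta_{Z'}\in(0,\pi)$ is the oriented angle from $Z$ to $Z'$. The function $f$ is decreasing. By \eqref{vert}, the terms from the hyperplanes not parallel to $Z$ cancel, and what remains is
\begin{equation}\label{para}
\sum_{Z'}\frac{\kappa_{Z'}}{(c-c')^3}=\varepsilon c,
\end{equation}
where $Z'$ runs over the hyperplanes $(a,x)=c'\ne c$ of the system. If $m_Z=1$, then \eqref{vert} and \eqref{para} together are equivalent to (ii). If $m_Z\ge2$, the third derivative shows that \eqref{vert} also holds with $f(\delta)\cot^2\delta$ in place of $f(\delta)$.

Fix a plane $\Sigma\subset\RR^d$ spanned by normals of the system, at least one of them exceptional. We regard the hyperplanes whose normal lies in $\Sigma$ as lines in $\Sigma\otimes\CC$, and we call their intersection points \emph{vertices}. Two mirrors can meet only at a real point, so a vertex on an exceptional line lies on at most one mirror. The \emph{height} of the line $(a,x)=c$ is $|\im c|$. There are finitely many heights, and the lines of height zero are the mirrors.

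Given an exceptional line $L$ of height $R$, choose coordinates such that $L=\{x_2=c\}$ with $\im c=R$. Define the \emph{argument} $\theta\in(0,\pi)$ of a vertex $(t,c)$ by $\im t=R\cot\theta$. For a line through this vertex with direction $\delta$, that is, parallel to $(\cos\delta,\sin\delta)$, we have
\begin{equation}\label{height}
\cot\theta=\cot\delta+\frac{e}{R\sin\delta},\qquad\text{or equivalently}\qquad e=R\,\frac{\sin(\delta-\theta)}{\sin\theta},
\end{equation}
where $|e|$ is the height of the line. Passing to the conjugate line changes $e$ into $-e$. The change $x_1\to-x_1$ replaces $\theta,\delta$ by $\pi-\theta,\pi-\delta$.

We shall often use the following special case. A mirror with direction $\theta<\pi/2$ meets $L$ at a vertex of argument $\theta$. The image $L'$ of $L$ in this mirror has direction $2\theta$ and $e=R$. The conjugate line $\overline{L'}$ meets $L$ at a vertex of argument $\theta+\pi/2$.

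\begin{lemma}\label{high}
Let $L$ be an exceptional line of maximal height $R$, and consider a vertex on $L$ of argument $\theta\le\pi/4$. Then one of the following holds.
\begin{enumerate}
\item[a)] $\theta=\pi/4$, and the only other line through the vertex is orthogonal to $L$.
\item[b)] $\theta<\pi/4$, $\kappa_L=2$, and the only other lines through the vertex are a mirror and the image of $L$ in it. The coupling of this mirror is
\[
\nu(\theta)=-\frac{\cos2\theta}{4\cos^4\theta}<0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{height}, every other line through the vertex has $\delta\in(0,2\theta]$, and so $f(\delta)\ge0$. If there is no mirror among them, \eqref{vert} gives a).

If there is a mirror, the lines are symmetric under $\delta\to2\theta-\delta$. An exceptional line with $\delta<\theta$ would contribute at least $2f(\theta)$ to \eqref{vert}, while the mirror contributes at least $-f(\theta)/4$. So there is no such line, and \eqref{vert} reads $\kappa f(\theta)+\kappa_Lf(2\theta)=0$. As $\kappa\ne0$, we get $\theta<\pi/4$. If $m_L\ge2$, the additional equation would give $\cot^2\theta=\cot^22\theta$, which is false. Hence $\kappa_L=2$ and $\kappa=-2f(2\theta)/f(\theta)=\nu(\theta)$.
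\end{proof}

In case (H), let $\LL$ be the set of lines of $\Sigma$ not parallel to $L$. In case (J), let $\LL$ be the same set modulo a nonzero real translation along $L$ which preserves the system of lines. Such a translation exists, because each normal takes a discrete set of values on the translation lattice of $W$. In both cases $\LL$ is finite. Write $K(\delta)$ for the sum of the couplings of the lines of $\LL$ with direction $\delta$. Then
\begin{equation}\label{dens}
K(\delta)=\varrho(\delta)(\sin\delta)^{1-\varepsilon},
\end{equation}
where $\varrho$ is invariant under the reflections in the mirrors. (In case (J), $\varrho$ is proportional to the total coupling per unit of normal length.)

\begin{lemma}\label{sums}
For every exceptional line $L$,
\[
\sum_\delta K(\delta)\frac{\cos\delta}{\sin^3\delta}=0,\qquad
\sum_\delta K(\delta)\frac{\cos^2\delta}{\sin^4\delta}=0 .
\]
\end{lemma}

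\begin{proof}
For the first identity, add \eqref{vert} over the vertices of $L$ (in one period, in case (J)). For the second, multiply \eqref{vert} by $\cot\theta$ before adding, and use \eqref{height}. The terms containing $e$ cancel between conjugate lines.
\end{proof}

\begin{lemma}\label{plane}
Assume that some exceptional line of $\Sigma$ is oblique to another line of $\Sigma$. In case \textup{(H)}, the lines of $\Sigma$ and their couplings are those of a rectangle or of the hexagon. In case \textup{(J)}, they are those of the periodic hexagon, up to a similarity.
\end{lemma}

\begin{proof}
Let $L$ be an exceptional line of maximal height $R$. Lemma~\ref{high} has two consequences.
\begin{enumerate}
\item[(A)] A mirror which makes an angle $\theta\in(0,\pi/4]$ with $L$ has $\theta<\pi/4$ and coupling $\nu(\theta)<0$.
\item[(B)] Suppose that an exceptional line makes an angle $\delta\in(0,\pi/2)$ with $L$, and that its height is $R$ or $\delta\le\pi/4$. Then some mirror makes the angle $\delta/2$ with $L$.
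\end{enumerate}
For (B), observe that by \eqref{height} the line or its conjugate meets $L$ at a vertex of argument less than $\pi/4$.

If no mirror were oblique to $L$, the second sum in Lemma~\ref{sums} would have no negative terms. All the lines would then be parallel or orthogonal to $L$, contrary to the hypothesis. So some mirror is oblique to $L$. If its angle with $L$ exceeds $\pi/4$, apply (B) to the image of $L$. In any case, some mirror makes an angle $\theta\in(0,\pi/4)$ with $L$, and $\kappa_L=2$.

The mirrors have $p$ equally spaced directions. We claim that either $p\le2$, or $p=6$ and $L$ is parallel to a mirror of positive coupling.

Let $p\ge3$. We first find a mirror of positive coupling. Take an exceptional line $L_0$ of minimal height. Some mirror is oblique to $L_0$, say with direction $\theta_0<\pi/2$ relative to $L_0$. If $\theta_0\ge\pi/4$, consider its vertex on $L_0$. Otherwise consider the vertex $L_0\cap\overline{L_0'}$ and reverse the orientation. In both cases the argument $\theta_1$ of the vertex lies in $[\pi/4,\pi/2)$. By \eqref{height} and the minimality of the height, the other exceptional lines through it have $\delta\ge2\theta_1\ge\pi/2$, so $f(\delta)\le0$. In the first case a mirror passes through the vertex, and in the second $\overline{L_0'}$ has $f(\delta)<0$. Either way, \eqref{vert} gives a mirror of positive coupling.

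The conjugates of this mirror have equally spaced directions, with step $\pi/p$ for odd $p$ and $2\pi/p$ for even $p$. One of them is within $\pi/4$ of $L$. By (A), it is parallel to $L$ and the step exceeds $\pi/4$. Hence $p\in\{3,4,6\}$. Since some mirror makes an angle in $(0,\pi/4)$ with $L$, we get $p=6$. This proves the claim.

\smallskip
\emph{The case $p\le2$.} The mirrors have direction $\theta$ and possibly $\theta+\pi/2$. Suppose that $\LL$ contains $n$ mirrors with direction $\theta$. Each has coupling $\nu(\theta)$. The images $L'$ of $L$ in them, together with their conjugates, are $2n$ distinct lines of $\LL$ with direction $2\theta$ and coupling $2$. A linear combination of the identities in Lemma~\ref{sums} gives
\begin{equation}\label{hsum}
\sum_\delta K(\delta)h(\delta)=0,\qquad h(\delta)=\frac{\cos\delta\,\cos(\delta-\theta)}{\sin^4\delta}.
\end{equation}
We have $\nu(\theta)h(\theta)+4h(2\theta)=0$ and $h(\theta+\pi/2)=0$. Hence the mirrors and these $2n$ lines together contribute nothing to \eqref{hsum}.

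The function $h$ is positive outside $[\pi/2,\theta+\pi/2]$. For $0<\phi\le\theta$, the directions $\delta_\pm=\theta+\pi/2\pm\phi$ are mirror images of each other. By \eqref{dens}, they contribute
\[
\varrho(\delta_+)\sin\phi\left(\frac{\sin(\theta+\phi)}{\cos^{3+\varepsilon}(\theta+\phi)}-\frac{\sin(\theta-\phi)}{\cos^{3+\varepsilon}(\theta-\phi)}\right),
\]
which is positive if they contain any line. Therefore any further exceptional line of $\LL$ has direction $\theta+\pi/2$.

By \eqref{vert}, the vertex of such a line on $L$ must also lie on a line with $f(\delta)>0$, that is, on a mirror with direction $\theta$, on some $L'$, or on some $\overline{L'}$. Lemma~\ref{high} excludes the first two possibilities. In the third the argument is $\theta+\pi/2$, so the line has height zero, which is absurd. Thus there are no further exceptional lines in $\LL$. By reflection, the lines parallel to $L$ are exactly the images, in one fixed mirror, of the lines $L'$ and $\overline{L'}$.

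In case (J), the mirrors with direction $\theta$ are equally spaced. So the lines parallel to $L$ are $x_2\in c+T\ZZ$ and $x_2\in\bar c+T\ZZ$, for some $T>0$. Since $\sum_j(z+j\pi)^{-3}=f(z)$, equation \eqref{para} becomes $f(2\pi iR/T)=0$. This is impossible.

In case (H), equation \eqref{vert} at $L\cap\overline{L'}$ forces a mirror with direction $\theta+\pi/2$ and coupling $\cos2\theta/(4\sin^4\theta)$. With $\gamma=\cos2\theta$, the couplings of the two mirrors are $-\gamma/(1+\gamma)^2$ and $\gamma/(1-\gamma)^2$, as in \eqref{kap}. The product of the two reflections is $x\to-x$, so $\bar c=-c$. Now \eqref{para} gives $c^4=1/4$, and $c^2=-1/2$ because $c$ is not real. This is the rectangle.

\smallskip
\emph{The case $p=6$.} The mirrors generate the Weyl group $G_2$ or its affine version. In both groups parallel mirrors are conjugate. So the mirrors with directions $0,\pi/3,2\pi/3$ have a common positive coupling, and all the others have coupling $\nu(\pi/6)=-2/9$. In the affine group, the points where two mirrors meet at the angle $\pi/6$ form one orbit of the translations. Hence we can choose the translation along $L$ so that $\LL$ contains just one mirror with each of the directions $\pi/6$ and $5\pi/6$.

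By (B), no exceptional line makes an angle in $(0,\pi/6]$ with $L$. By rotation, the exceptional lines have only the directions $0,\pi/3,2\pi/3$. The second identity of Lemma~\ref{sums} now reads
\[
2\cdot\Big(-\frac29\Big)\cdot12+2\cdot\frac49\,K(\pi/3)=0,
\]
so that $K(\pi/3)=K(2\pi/3)=6$. Exceptional lines come in conjugate pairs and have even couplings. Therefore each of these two directions contains exactly one pair in $\LL$, with coupling $2$.

Let $L'$ be the image of $L$ in a mirror with direction $\pi/6$. The vertex $L\cap\overline{L'}$ has argument $2\pi/3$. By \eqref{vert} and \eqref{height}, it lies on a mirror with direction $2\pi/3$ and coupling $2$. As $K(2\pi/3)=6$, this is the only mirror of $\LL$ with that direction.

In case (H), the lines parallel to $L$ are thus $x_2=0$ and $x_2=\pm c$, all with coupling $2$. Equation \eqref{para} gives $c^4=9/4$, so $c^2=-3/2$. This is the hexagon.

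In case (J), put the origin at a point of six mirrors, and scale so that the mirrors parallel to $L$ are $x_2\in\pi\ZZ$. There is one conjugate pair of exceptional lines for each of these mirrors, so by symmetry these lines are $x_2\in\pm c+\pi\ZZ$. Equation \eqref{para} becomes $f(c)+f(2c)=0$, that is,
\begin{equation}\label{cosc}
(2\cos^2c+1)(4\cos^2c-1)=0 .
\end{equation}
Since $c$ is not real, $\cos2c=-2$. Finally, let $a,b$ be exceptional normals with $(a,b)=-1/2$. By Lemma~\ref{high}, the mirrors with normal $a-b$ are those through the vertices $(a,x)\equiv(b,x)\equiv c\pmod\pi$. They are therefore the lines $(a-b,x)\in\pi\ZZ$, and we obtain the periodic hexagon.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Lemma \ref{crit}]
Let $H$ be regular and exceptional, and let $u_0=\Delta\sqrt w/\sqrt w$ be the classical potential. For an eigenpolynomial $p$ and $g=p/\Omega$,
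\begin{equation}\label{uu0}
u-u_0=\lambda+\frac{\Delta g+\nabla\log w\cdot\nabla g}{g}.
\end{equation}
The eigenpolynomials have no common factor, and the normal derivative of $g$ vanishes on each reflecting hyperplane. Hence $u-u_0$ has poles only on $\Omega=0$. By Lemma~\ref{local}, they lie on hyperplanes, have principal parts $m_Z(m_Z+1)/s_Z^2$, and satisfy (ii). These hyperplanes have no real points, so they can be written as $(a,x)=c$ with $a$ real and $c\notin\RR$.

After subtracting the principal parts from $u-u_0$ we are left with a polynomial, or a trigonometric polynomial. By \eqref{uu0}, it is bounded at infinity along generic lines in case (H), and along generic imaginary directions in case (J). So it is constant, and (i) holds.

For the converse we use a space of quasi-invariant functions, as in \cite{CFV, BC}. Assume (i) and (ii), and take $\Omega$ as in the statement. Pairing conjugate hyperplanes, we see that $\Omega$ can be chosen bounded below on $\RR^d$ by a positive constant; it is then $W$-invariant. Let $\QQ$ be the space of those $p\in\PP$ such that, along each exceptional hyperplane,
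\begin{equation}\label{quasi}
\frac{\sqrt w\,p}{\Omega}=s^{-m}\cdot(\text{even function of }s)+O(s^{m+1}),\qquad s=s_Z,\quad m=m_Z.
\end{equation}
By (ii), $u$ is an even function of $s$ plus $O(s^{2m+1})$. Since $b(-m)=b(m+1)=0$, the operator $H$ preserves the form \eqref{quasi}. Moreover, $Dp$ has no poles on the reflecting hyperplanes when $p$ is invariant. Hence the operator \eqref{opD} maps $\QQ$ into itself.

Comparing growth at infinity as above, we see that $D$ does not increase the degree in case (H), and does not enlarge the Newton polytope in case (J). So $\QQ$ is an increasing union of finite dimensional invariant subspaces. The operator $D$ is symmetric with respect to $\omega$: no boundary terms appear on integrating by parts, because the gradients of invariant functions are tangent to the reflecting hyperplanes. Therefore $\QQ$ has an orthogonal basis of eigenpolynomials.

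Finally, $\QQ\supset\Omega^2\PP$. This gives the bound $O(N^{d-1})$ for the codimension. It also gives completeness, because the measure $\Omega^2w\,dx$ has exponential moments on a fundamental domain, so that $\PP$ is dense in its $L^2$ space. The function $H^m(\sqrt w\,\Omega)$ has a pole of exact order $m=m_Z$ along $Z$, so the elements of $\QQ$ have no common factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) By Lemma~\ref{crit}, it suffices to check that the normal derivative of the regular part of $u$ vanishes on $(a,x)=c$, $a\in\Lambda$. In \eqref{uL}, the hyperplanes oblique to this one fall into pairs
\[
(b,x)=c,\qquad (a-b,x)=0,\qquad b\in\Lambda\setminus\{\pm a\}.
\]
With $\sigma=(b,x)-c$ and $\gamma=(a,b)$, such a pair contributes $\big(-4\gamma+4\kappa(1-\gamma)^2\big)/\sigma^3$, which is zero by \eqref{kap}. (This is the deformed $A_2$ configuration of \cite{CFV}.) In \eqref{uP} we pair $(b,x)=c+j\pi$ with $(b-a,x)=j\pi$ in the same way. The remaining condition \eqref{para} is $c^4=1/4$ for the rectangle and the cube, $c^4=9/4$ for the hexagon, and \eqref{cosc} for the periodic hexagon. All of them hold.

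b) By Lemma~\ref{crit}, $u$ satisfies (i) and (ii). Let $\Lambda$ now be the set of unit normals, with both signs, of the exceptional hyperplanes. Lemma~\ref{plane} gives two facts.
\begin{enumerate}
\item[(C)] If $a,b\in\Lambda$ are oblique, then $a-b$ is normal to a mirror.
\item[(D)] If a mirror is oblique to $a\in\Lambda$ and $b$ is the reflected vector, then $\gamma=(a,b)\ne0$ and the coupling of the mirror is $\gamma/(1-\gamma)^2$.
\end{enumerate}
The function $\gamma/(1-\gamma)^2$ is injective on $(-1,1)$. Hence all the vectors of $\Lambda$ oblique to a given mirror make the same angle with it.

Join two vectors of $\Lambda$ when they are not orthogonal, and let $\Lambda_0$ be a connected component, with span $V$. By (D), the normal of each mirror lies in $V$ or is orthogonal to $V$. So $u$ is the sum of a potential on each such $V$ and a classical potential on the orthogonal complement of all of them.

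If $\dim V=1$, the summand is a regular exceptional potential in one variable, by Lemma~\ref{crit}. (In case (J) it is invariant under a group $\widetilde A_1$. Indeed, it is periodic, and the orbit of $a\in\Lambda_0$ under the linear part of $W$ has sum zero, so it contains $-a$.) If $\dim V=2$, the summand is given by Lemma~\ref{plane}.

Let $\dim V\ge3$. Take oblique $a,b\in\Lambda_0$, with signs such that $\gamma=(a,b)>0$. By connectedness, some $v\in\Lambda_0$ is neither in their plane nor orthogonal to it. For any such $v$, (C) and (D) give
\[
(v,a-b)\in\{0,\pm(1-\gamma)\},\qquad (v,a+b)\in\{0,\pm(1+\gamma)\}.
\]
If both numbers were nonzero, we would get $v=\pm a$ or $v=\pm b$. So exactly one is zero, and
\[
(v,a)=(v,b)=\pm\frac{1+\gamma}2\qquad\text{or}\qquad (v,a)=-(v,b)=\pm\frac{1-\gamma}2 .
\]
In particular $|(v,a)|=|(v,b)|\ne0$. Exchanging the roles of $b$ and $v$ gives $|(v,b)|=\gamma$. Hence the second alternative holds, $\gamma=1/3$, and $(a,b)(b,v)(v,a)<0$.

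It follows that every plane spanned by two oblique vectors of $\Lambda_0$ carries a rectangle. So we are in case (H), and no three lines of $\Lambda_0$ are coplanar. It also follows that two lines oblique to a third are oblique to each other, so any two lines of $\Lambda_0$ are oblique. Since all the triple products are negative, we can choose one vector on each line so that all the mutual products equal $-1/3$. There are at most four such vectors, because their sum has nonnegative square norm. If $a,b,v$ are three of them, the reflection with normal $a+b$ sends $v$ to $a+b+v$, which spans a fourth line. Thus $\Lambda_0$ is the set of vertices of a cube. By (C), (D) and Lemma~\ref{plane}, the mirrors, the couplings and the exceptional hyperplanes are those of \eqref{uL}.

c) Formula \eqref{uu0} holds on the sphere too. By Lemma~\ref{local}, a pole of $u-u_0$ would lie along a section $(a,x)=0$ of the complex sphere, $a\in\CC^{d+1}$, contained in $\Omega=0$. As $d+1\ge3$, such a section has real points, contrary to regularity. So $u-u_0$ is a polynomial on the complex sphere. The operators in \eqref{uu0} are built from rotation fields, which do not increase degrees. Hence this polynomial is bounded at the generic point at infinity, and it is constant.
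\end{proof}

\section{Appendix: Exceptional Laguerre polynomials in two variables}
We describe here the polynomials for the weight \eqref{lag2} when $\alpha>0$, $\alpha\ne1/2$, and $\beta=1/(4\alpha)$. Put
\[
\xi=A^2X+B^2Y,\qquad \eta=A^2X-B^2Y,\qquad \gamma=A^2-B^2=\frac{1-2\alpha}{1+2\alpha}.
\]
Then $\Omega=\eta^2+\xi+1/4$, so every $p\in\PP$ can be written uniquely as $p_0(\eta)+\Omega\,p_1(\eta)$ modulo $\Omega^2$.

The four exceptional lines are conjugate under $W$. So \eqref{quasi} reduces to one condition: $\partial_a(s\sqrt w\,p/\Omega)=0$ on the line $s=(a,x)-c=0$, where $a=(A,B)$. On this line
\[
c\,\partial_a\eta=\eta-\frac\gamma2,\qquad c\,\partial_a\Omega=2\Big(\eta^2-\frac14\Big),\qquad c\,\partial_a\log\frac{s\sqrt w}{\Omega}=\frac{\gamma\eta-\frac12}{\eta^2-\frac14}.
\]
The condition is therefore
\[
\Big(\eta-\frac\gamma2\Big)p_0'+2\Big(\eta^2-\frac14\Big)p_1+\frac{\gamma\eta-\frac12}{\eta^2-\frac14}\,p_0=0 .
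\]
Since $|\gamma|<1$, its solutions are $p_0=(\eta^2-1/4)r$ and $p_1=-r-(\eta-\gamma/2)r'/2$, where $r$ is an arbitrary polynomial. Hence $\QQ$ is spanned by $\Omega^2\PP$ and the polynomials
\[
q_j=\Big(\eta-\frac\gamma2\Big)^j\Big((j+2)\Omega-2\eta^2+\frac12\Big),\qquad j\ge0 .
\]

The behaviour at infinity shows that an eigenpolynomial of total degree $n$ in $X,Y$ has eigenvalue $4n+2\alpha+2\beta-4$ for the potential \eqref{uL}. So the Gram--Schmidt process, applied to $\QQ$ in order of increasing degree, produces the exceptional polynomials. There is none of degree zero, and the first one is
\[
q_0=1+\frac{2X}{1+2\alpha}+\frac{2Y}{1+2\beta}.
\]

\end{document}
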